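\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\Ptime}{\textsf{P}\xspace}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Robustness}{\textsc{Robustness Manipulation}\xspace}
\newcommand{\Possible}{\textsc{Possible Manipulation}\xspace}
\newcommand{\Necessary}{\textsc{Necessary Manipulation}\xspace}
\newcommand{\Exact}{\textsc{Exact Manipulation}\xspace}
\newcommand{\Hamming}{\textsc{HD Manipulation}\xspace}
\newcommand{\Bribery}{\textsc{Bribery}\xspace}
\newcommand{\Microbribery}{\textsc{Microbribery}\xspace}
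\newcommand{\probox}[1]{\begin{center}\fbox{\begin{minipage}{.95\textwidth}#1\end{minipage}}\end{center}}

\title{Dichotomies for Manipulation and Bribery in Premise-Based\\ Judgment Aggregation with Arbitrary Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In premise-based judgment aggregation, judges vote on premises, and the conclusions are derived from the result.
How hard it is to manipulate this process depends on the formulas allowed as conclusions.
Bredereck and Luo stated a \Ptime vs.\ \NP dichotomy for certain sets of clauses and asked about richer formulas.

We prove a dichotomy for \emph{every} class of formulas closed under renaming variables, every quota, and every number of judges.
Necessary and exact \textsc{Manipulation} are polynomial-time solvable if the formulas and their negations are all Horn, all dual Horn, all Krom, or all affine, and they are \NP-complete otherwise.
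This also corrects the earlier theorem, which fails for some clause sets unless $\Ptime=\NP$.
For Hamming distance based \textsc{Manipulation} we obtain a dichotomy of the same generality.
There are three maximal tractable classes, and one of them grows when acceptance or rejection requires unanimity.
For every positive quota we also classify \Bribery, with a fixed or an unrestricted budget, and \Microbribery.
\end{abstract}

\section{Introduction}

Noor chairs the purchasing board of a hospital.
Before a device is bought, three reviewers say whether it is properly \textbf{c}ertified~($c$), whether its \textbf{p}ilot study went well~($p$), and whether the \textbf{s}upplier is reliable~($s$).
The board settles each of these \emph{premises} by majority and then draws a \emph{conclusion}: the device is bought if at least two of the three premises hold.
One day the opinions are as follows.
\begin{center}
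\begin{tabular}{lccccc}
\toprule
 & $c$ & $p$ & $s$ & & buy\\ \midrule
reviewer 1 & 1 & 0 & 1 & & 1\\
reviewer 2 & 1 & 0 & 0 & & 0\\
reviewer 3 & 1 & 1 & 0 & & 1\\
board & 1 & 0 & 0 & $\Rightarrow$ & 0\\
\bottomrule
\end{tabular}
\end{center}
The third reviewer wants the device but is outvoted on the pilot study.
If she pretends to trust the supplier, she gets it anyway.

The full agenda of the board has hundreds of conclusions that share premises, so a lie that wins one conclusion may lose others.
Noor wonders how hard it is for a reviewer to find a lie that (1)~wins something and loses nothing, or (2)~wins more than it loses.
The existing classification~\cite{BL24} is about clauses, and ``two out of three'' is not a clause.
Other rules of her board read ``if $x$ and $y$, then $z$ or $w$''.
These are clauses, and any collection of them is satisfiable.
For such clauses the classification says that task~(1) is easy.

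We answer both of Noor's questions, whatever formulas and voting threshold she uses.
For ``two out of three'', task~(1) is easy and task~(2) is \NP-hard.
For her clauses, both tasks turn out to be \NP-hard.

\subsection{Related Work}

Quota rules and strategy-proofness in judgment aggregation go back to Dietrich and List~\cite{DL07a,DL07b}.
Endriss, Grandi, and Porello~\cite{EGP12} proved that Hamming distance based manipulation of the premise-based majority rule is \NP-complete.
Baumeister et al.~\cite{BEER15} treated uniform quotas, further preference models, and bribery.

The closest work is by Bredereck and Luo~\cite{BL24}.\footnote{Numbered statements of \cite{BL24} refer to the arXiv version.}
They consider \emph{standard-form} clause sets~$\mathcal C$, in which membership of a clause depends only on its numbers of positive and negative literals.
Their main theorem states that necessary manipulation with conclusions from~$\mathcal C$ is polynomial-time equivalent to satisfiability of $\mathcal C$-formulas.
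For the Hamming distance they show that positive clauses of length two are tractable, and that positive clauses of length three, as well as monotone or Horn clauses of length two, are \NP-hard.
They give similar results for bribery, and they name Horn formulas and Krom formulas as the next cases to study.
We know of no later extension of their classification.
De Haan~\cite{dH18} studied Horn and Krom formulas for a different task, namely computing the outcome of other aggregation rules.

Our tools come from constraint satisfaction.
We use Schaefer's expressibility theorem~\cite{Sch78}.
Hardness of satisfiability in the presence of a known solution was classified by Juban~\cite{Jub99}, and our first reduction is of this kind.
Functions that are Horn together with their negation, and their connection to decision lists, were studied by Eiter, Ibaraki, and Makino~\cite{EIM98,EIM02}.
The role of submodularity in Boolean optimization is well known~\cite{Cre95,CCJK06}, and constraints with weights of both signs were classified by Jonsson and Krokhin~\cite{JK07}.
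These optimization dichotomies do not carry over to manipulation, where the manipulator's opinion dictates the sign of every constraint.
For example, $x\oplus y$ gives \textsc{Max Cut} there and is tractable here.

\subsection{Contributions and Organization}

Section~\ref{sec:prelim} describes the model.
The only assumption on the class of allowed conclusions is that it is closed under renaming variables.
It may contain formulas of unbounded size, written in any form.
Our reductions need neither copies of a conclusion nor identification of its variables.

Section~\ref{sec:basic} contains the main result, a dichotomy for necessary and exact manipulation for all classes, quotas, and numbers of judges (Theorem~\ref{thm:main}).
It extends and corrects the main theorem of~\cite{BL24}, and it settles the cases of Horn formulas and Krom formulas.
For the other two basic variants we show that no dichotomy of this generality exists unless $\Ptime=\NP$.

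Section~\ref{sec:hd} gives the full classification for the Hamming distance (Theorem~\ref{thm:hd}).
Hardness holds for complete desired sets, which is the setting of~\cite{EGP12}.
Section~\ref{sec:bribery} classifies bribery for all positive quotas (Theorems~\ref{thm:fixed} and~\ref{thm:budget}).
Table~\ref{tab:summary} in Section~\ref{sec:conclusion} lists some consequences.

\section{Model and Preliminaries}\label{sec:prelim}

\subsection{Premise-Based Judgment Aggregation}

We use the model of~\cite{BEER15,BL24}.
An \emph{agenda} is a finite set of formulas.
It consists of \emph{premises}, which are propositional variables, of \emph{conclusions}, which are formulas over the premises, and of the complements of both.
A subset of the agenda is \emph{complete} if it contains each formula or its complement, and \emph{consistent} if it is satisfiable.
We identify a complete and consistent set with its truth assignment to the premises.
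A \emph{profile} consists of one such assignment for each of $n\ge2$ judges.

For a rational quota $q\in[0,1)$, let $\tau=\lfloor qn\rfloor+1\in\{1,\dots,n\}$ be the \emph{threshold}.
The \emph{uniform premise-based quota rule} sets a premise to~$1$ if and only if at least $\tau$ judges accept it.
The resulting assignment, which also determines the conclusions, is the \emph{outcome}.

\subsection{Decision Variables}

The manipulator is judge~$n$, and $b$ denotes her sincere assignment.
Her \emph{desired set}~$J$ consists of some of the formulas of the agenda that are true under~$b$.
To \emph{desire the sincere value} of $\varphi$ means to put into $J$ whichever of $\varphi$ and its complement is true under~$b$.

A premise $x$ is a \emph{decision variable} if exactly $\tau-1$ of the other judges accept it.
Its outcome is then the value that the manipulator reports, and we call $b(x)$ its \emph{type}.
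Every other premise~$x$ is \emph{fixed}: its outcome $c(x)$ does not depend on her report.
We call $(b(x),c(x))$ its \emph{kind}.
Thus the \emph{attainable} outcomes are exactly the extensions of the partial assignment~$c$.
The \emph{truthful} outcome is the extension that agrees with $b$ on the decision variables.

Votes on different premises can be chosen independently.
So a reduction only has to specify types and kinds, subject to the following restriction.

\begin{obs}\label{obs:kinds}
Decision variables of both types can be created for all $n$ and $\tau$.
The kinds $(0,0)$ and $(1,0)$ can be created if and only if $\tau\ge2$, and the kinds $(0,1)$ and $(1,1)$ if and only if $\tau\le n-1$.
\end{obs}

The \emph{dual} of a function $f(x_1,\dots,x_r)$ is, in this paper, $f(\neg x_1,\dots,\neg x_r)$.
A premise has at least $\tau$ supporters if and only if it has fewer than $n+1-\tau$ opponents.
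This gives a symmetry.

\begin{obs}[Duality]\label{obs:dual}
Complementing all votes, dualizing all formulas, and replacing $\tau$ by $n+1-\tau$ yields an equivalent instance.
In particular, hardness proofs may assume $\tau\ge2$.
\end{obs}

\subsection{Formula Restrictions}

A \emph{formula class} $\F$ is a set of propositional formulas that is closed under injective renaming of variables.
In a problem \emph{over} $\F$, each conclusion is a member of $\F$ or the complement of one.
If $\F$ is not recognizable in polynomial time, this is understood as a promise.
We usually identify a formula with the Boolean function that it computes.

A clause is \emph{Horn} if it has at most one positive literal, \emph{dual Horn} if it has at most one negative literal, and \emph{Krom} if it has at most two literals.
A Horn, dual Horn, or Krom \emph{formula} is a conjunction of such clauses.

\begin{definition}\label{def:double}
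A function $f$ is \emph{double Horn} if both $f$ and $\neg f$ are equivalent to Horn formulas.
\emph{Double dual Horn} and \emph{double Krom} are defined in the same way.
A \emph{parity} is a sum modulo~$2$ of variables and a constant.
A class $\F$ is \emph{double Schaefer} if one of these four properties is shared by all its formulas.
\end{definition}

A \emph{face} of $f$ is a function of two variables that depends on both of them and arises from $f$ by assigning constants to all other variables.
Up to negation and the order of the two variables, a face is $x\lor y$, $x\land y$, $x\to y$, or $x\oplus y$.
We speak of $\lor$-, $\land$-, $\to$-, and $\oplus$-faces.
A face with one of the first three shapes has an \emph{odd point}, the input whose value differs from the other three values.
The odd points are $(0,0)$, $(1,1)$, and $(1,0)$, respectively.
Duality exchanges $\lor$-faces with $\land$-faces and preserves the other two shapes.

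\subsection{\textsc{Satisfiability}}

Satisfiability is decidable in polynomial time for Horn formulas, dual Horn formulas, Krom formulas, and systems of linear equations modulo~$2$.
Call a Boolean relation Horn, dual Horn, Krom, or affine if it is the solution set of a formula or system of the respective form.

\begin{fact}[Schaefer {\cite[Theorem~3.0]{Sch78}}]\label{fact:schaefer}
Let $\Gamma$ be a finite set of Boolean relations that are not all Horn, not all dual Horn, not all Krom, and not all affine.
Then every Boolean relation is definable by an existentially quantified conjunction of atoms $R(t_1,\dots,t_r)$, where $R\in\Gamma$ and each $t_i$ is a variable or one of the constants $0,1$.
\end{fact}

\section{Basic Manipulation Problems}\label{sec:basic}

We study the four basic variants of~\cite{BEER15} in the formulation of~\cite{BL24}.

\probox{\textbf{Input:} An agenda, a profile, a quota, and the manipulator's desired set $J$.
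Let $J_0\subseteq J$ consist of the desired formulas that hold in the truthful outcome.\\[2pt]
\textbf{Question:} Is there an attainable outcome whose set $J'\subseteq J$ of satisfied desired formulas has the following property?\\[2pt]
\begin{tabular}{@{}ll@{\qquad}ll}
\Robustness: & $J'\ne J_0$. & \Necessary: & $J'\supsetneq J_0$.\\
\Possible: & $J'\not\subseteq J_0$. & \Exact: & $J'=J$.
\end{tabular}}

All problems in this paper clearly belong to \NP.

\begin{theorem}\label{thm:main}
Let $\F$ be any formula class.
If $\F$ is double Schaefer, then \Necessary and \Exact over $\F$ are solvable in polynomial time.
Otherwise both are \NP-complete, for every fixed number $n\ge2$ of judges and every fixed quota $q\in[0,1)$.
\end{theorem}

We first compare this with the earlier dichotomy.
The two parts of the theorem are proved in Sections~\ref{sec:basic-P} and~\ref{sec:basic-hard}.

\subsection{Relation to Bredereck and Luo}

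The negation of a clause is a conjunction of unit clauses, so it is Horn, dual Horn, and Krom.
A non-tautological clause implies no other non-tautological clause over its own variables.
Hence it is double Horn, double dual Horn, or double Krom exactly if it is a Horn, dual Horn, or Krom clause, respectively.
It is a parity only if it has at most one literal.
Theorem~\ref{thm:main} therefore specializes as follows.

\begin{corollary}\label{cor:clauses}
Over a class of non-tautological clauses, \Necessary and \Exact are in \Ptime if the clauses are all Horn, all dual Horn, or all Krom.
Otherwise they are \NP-complete.
\end{corollary}

Consider the standard-form set $\mathcal C$ of all clauses $\neg x\lor\neg y\lor z\lor w$.
Every $\mathcal C$-formula is satisfied by the all-zero assignment, so Theorems~1 and~2 of~\cite{BL24} place both problems in~\Ptime.
By Corollary~\ref{cor:clauses} they are \NP-complete.
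Thus those two theorems are false as stated, unless $\Ptime=\NP$.
The gap is in Lemma~4 of~\cite{BL24}, which treats the clauses that remain after substituting the fixed variables as members of $\mathcal C$.
In our example, substitution produces $z\lor w$, $\neg x\lor\neg y$, and $\neg x\lor\neg y\lor z$, and satisfiability for these clauses is \NP-hard.
The hardness results in those two theorems are not affected.

Theorem~\ref{thm:main} also answers the question about richer formulas.
The clause $x\lor y$ is neither double Horn nor a parity, and $x\land y\land z$ is neither double dual Horn nor double Krom.
Both are Krom formulas, and $\neg x\land\neg y$ and $x\land y\land z$ are Horn formulas.

\begin{corollary}\label{cor:hornkrom}
\Necessary and \Exact are \NP-complete over Horn formulas and over Krom formulas.
\end{corollary}

\subsection{Tractable Cases of Manipulation}\label{sec:basic-P}

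A conclusion that is equivalent to a Horn formula need not be written as one.
We show that in all four cases a normal form can be recovered just by evaluating the conclusion.

A \emph{list} consists of distinct variables $x_1,\dots,x_r$ and bits $d_1,\dots,d_{r+1}$.
Its value is $d_i$ for the first $i$ with $x_i=0$, and $d_{r+1}$ if there is no such $i$.
If $d_r=d_{r+1}$, then $x_r$ can be dropped, so we always assume that $r=0$ or $d_r\neq d_{r+1}$.
The equivalence of (i) and (ii) below is essentially due to Eiter, Ibaraki, and Makino~\cite{EIM98,EIM02}.
We prove it because we need the remaining statements as well.

\begin{lemma}\label{lem:list}
The following are equivalent for a Boolean function $f$:
(i)~$f$ is computed by a list;
(ii)~$f$ is double Horn;
(iii)~$f$ has no $\lor$-face and no $\oplus$-face.
If they hold, then a list and Horn formulas for $f$ and $\neg f$ can be computed in polynomial time from the values of $f$ on the inputs with at most two zeros.
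\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii).
Take the clause $\neg x_1\lor\dots\lor\neg x_{i-1}\lor x_i$ for each $i\le r$ with $d_i=0$, and the clause $\neg x_1\lor\dots\lor\neg x_r$ if $d_{r+1}=0$.
Their conjunction is $f$.
Complementing all $d_i$ gives $\neg f$.

(ii)$\Rightarrow$(iii).
The $\lor$- and $\oplus$-faces are exactly the functions $h$ with $h(0,1)=h(1,0)\ne h(0,0)$.
They cannot occur, since the solution set of a Horn formula is closed under coordinatewise conjunction.

(iii)$\Rightarrow$(i).
Identify an input with its set of zero positions, and call the value of $f$ the \emph{color} of this set.
By (iii), if $Z\cup\{i\}$ and $Z\cup\{j\}$ have the same color, then $Z\cup\{i,j\}$ has that color too.

We claim that if any two sets $A$ and $B$ have the same color, then so does $A\cup B$.
We use induction on $|A\triangle B|$.
The claim is clear if one set contains the other or if $|A\setminus B|=|B\setminus A|=1$.
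Otherwise we may assume that $A\setminus B$ has two distinct elements $i,j$.
The sets $A\setminus\{i\}$ and $A\setminus\{j\}$ cannot both have the color opposite to that of $A$, because then their union $A$ would have it.
Say $A\setminus\{i\}$ has the color of $A$.
By induction, so does $B'=(A\setminus\{i\})\cup B$.
Since $|A\triangle B'|=|B\setminus A|+1<|A\triangle B|$, so does $A\cup B'=A\cup B$.

Now define a digraph on the positions.
If $\{i\}$ and $\{j\}$ have different colors and $\{i,j\}$ has the color of $\{i\}$, draw an arc from $i$ to $j$.
Colors alternate along a directed cycle.
The vertex set of such a cycle would be the union of its arcs of color $0$, and also the union of its arcs of color $1$, contradicting the claim.
So there is a topological order.
Let $Z$ be a nonempty set with first element $i$ in this order.
For every $j\in Z$, the set $\{i,j\}$ has the color of $\{i\}$, either by the claim or by the direction of the arc.
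Hence $Z$ has the color of $\{i\}$.
Thus the order, the colors of the singletons, and the color of $\emptyset$ form a list for $f$.
Only sets of size at most two were needed to construct it.
\end{proof}

\begin{lemma}\label{lem:krom}
A double Krom function depends on at most four variables.
\end{lemma}

\begin{proof}
Let $f$ be nonconstant and double Krom.
It has a CNF with non-tautological clauses of size at most two, and a DNF with satisfiable terms of size at most two.
Every term implies every clause, so the two share a literal.
If two clauses have no common literal, then every term consists of one literal from each of them, and we are done.

Otherwise the clauses are pairwise intersecting sets of size at most two.
Then they use only three literals, or they all contain the same literal $\ell$.
In the latter case $f=\ell$ or $f=\ell\lor g$, where $g$ is a conjunction of literals of other variables.
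Setting $\ell=0$ in the DNF of $f$ gives a DNF for $g$ with terms of size at most two.
So $g$ is unsatisfiable or has at most two distinct literals.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $\F$ be double Schaefer.
Given a set of literals, formulas of $\F$, and complements of such formulas, one can find a satisfying assignment in polynomial time or report that none exists.
\end{lemma}

\begin{proof}
It suffices to convert all formulas to the same one of the four tractable forms, as literals fit each of them.
Lemma~\ref{lem:list} and its dual do this for double Horn and double dual Horn formulas.
A parity is determined by its values on the zero vector and the unit vectors.
By Lemma~\ref{lem:krom}, a double Krom formula depends on a variable if and only if flipping that variable changes its value on some input with at most three ones.
So we can find the at most four relevant variables, compute the truth table, and write down all implied Krom clauses.
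\end{proof}

\subsection{Intractable Cases of Manipulation}\label{sec:basic-hard}

In this subsection $\F$ is not double Schaefer.
An \emph{atom} is a formula of $\F$, or the complement of one, with variables or constants as arguments.
It is \emph{simple} if no variable is used for two arguments.

\begin{lemma}\label{lem:define}
Every Boolean relation is definable by an existentially quantified conjunction of simple atoms.
\end{lemma}

\begin{proof}
For each of the four properties in Definition~\ref{def:double}, choose a formula $f\in\F$ that lacks it, and put $f^{-1}(0)$ and $f^{-1}(1)$ into $\Gamma$.
If both preimages of a function are affine, then their sizes are zero or powers of two.
So the function is constant or both preimages are hyperplanes, and it is a parity.
Hence $\Gamma$ satisfies the hypothesis of Fact~\ref{fact:schaefer}, and every relation is definable by atoms.

By Lemma~\ref{lem:list} and its dual, $\F$ has a $\lor$- or $\oplus$-face, and it has a $\land$- or $\oplus$-face.
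Therefore simple atoms express $x\ne y$, either as $x\oplus y$ or as $(x\lor y)\land\neg(x\land y)$.
They express $x=y$ as $\exists z\,(x\ne z\land z\ne y)$.
Replace each repeated argument of an atom by a new quantified variable that is required to equal the original one.
\end{proof}

Unlike an instance of \textsc{Satisfiability}, a desired set always comes with a solution, namely~$b$.
The next reduction makes this solution useless by means of a switch.

\begin{lemma}\label{lem:hard}
For all $n\ge 2$ and $\tau\ge2$, \Necessary and \Exact over $\F$ are \NP-hard.
\end{lemma}

\begin{proof}
Let $\psi$ be a \textsc{3-Sat} formula and let $s$ be a new variable.
For each clause $C$ of $\psi$, take a definition of $s\to C$ from Lemma~\ref{lem:define}, with its own quantified variables.
Up to renaming, only finitely many definitions are needed.
All variables introduced so far are decision variables.
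Let $b$ be $0$ on $s$ and on the variables of $\psi$.
Then each $s\to C$ is true, so we can extend $b$ to the quantified variables so that all atoms hold.
Put these atoms into $J$.

By Lemma~\ref{lem:list}, $\F$ has a $\lor$- or $\oplus$-face.
So some simple atom $h(s,u)$ satisfies
\[
h(0,0)=0,\qquad h(1,0)=h(0,1)=1.
\]
Let $u$ be a fixed variable of kind $(1,0)$, which exists by Observation~\ref{obs:kinds}, and put $h(s,u)$ into~$J$.
Finally, replace each occurrence of a constant $e$ in an atom by a new decision variable $v$ with $b(v)=e$, and desire the sincere value of $v$.
Now $J$ consists of literals, formulas of $\F$, and their complements, and $b$ satisfies $J$.

The truthful outcome differs from $b$ only on $u$, so it satisfies all of $J$ except for $h(s,u)$.
Both problems therefore ask whether some attainable outcome satisfies all of $J$.
In such an outcome the variables that replace constants have their intended values.
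Since $u=0$, the formula $h(s,u)$ holds exactly if $s=1$.
With $s=1$, the remaining atoms can be satisfied if and only if $\psi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F$ be double Schaefer, and let $L$ be the set of literals that describe the outcomes of the fixed variables.
\Exact asks whether $L\cup J$ is satisfiable.
\Necessary asks whether $L\cup J_0\cup\{\varphi\}$ is satisfiable for some $\varphi\in J\setminus J_0$.
Lemma~\ref{lem:sat} answers these questions.
For all other classes, hardness follows from Lemma~\ref{lem:hard} and Observation~\ref{obs:dual}, because being double Schaefer is invariant under duality.
\end{proof}

\subsection{Robustness and Possible Manipulation}

In the other two variants the desired formulas do not interact.
It suffices to test, for each of them separately, which truth values it takes on the extensions of $c$.
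This takes polynomial time for formulas with a bounded number of variables, for Horn formulas, and for Krom formulas.
For arbitrary classes, however, Theorem~\ref{thm:main} has no analogue.

\begin{proposition}\label{prop:ladner}
If $\Ptime\ne\NP$, then there is a polynomial-time recognizable formula class over which \Robustness and \Possible are neither in \Ptime nor \NP-hard.
\end{proposition}

\begin{proof}
Let $L$ be the \NP-complete set of triples $(\psi,c,d)$ such that the formula $\psi$ takes the value~$d$ on some extension of the partial assignment $c$.
Encode the triples so that the length of the code is a number $\|\psi\|$ that depends only on $\psi$ up to renaming.
Ladner's construction~\cite[proof of Theorem~1]{Lad75} yields a set $H\subseteq\mathbb N$, decidable in polynomial time on unary input, with two properties:
$L_H=\{w\in L: |w|\in H\}$ is not in \Ptime, and $L$ is not polynomial-time Turing reducible to $L_H$.
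Let $\F$ consist of the formulas $\psi\lor u$ and $\neg\psi\lor u$, where $\|\psi\|\in H$ and the variable $u$ does not occur in $\psi$.

Each of the tests described above needs at most one query to $L_H$, so neither problem is \NP-hard.
Conversely, let $(\psi,c,d)$ be given with $\|\psi\|\in H$, and let $b$ be any extension of $c$.
If $\psi(b)=d$, accept.
Otherwise take $n=3$ and $\tau=2$.
Fix the variables assigned by $c$ to their values, let the other variables of $\psi$ be decision variables, and give $u$ the kind $(1,0)$.
Desire only $\psi\lor u$ if $d=1$, and only $\neg\psi\lor u$ if $d=0$.
Both problems have a positive answer if and only if $(\psi,c,d)\in L$.
So neither is in \Ptime.
\end{proof}

\section{Hamming Distance Based Manipulation}\label{sec:hd}

We now let the manipulator trade desired formulas against each other.
The \emph{distance} of an outcome is the number of formulas in $J$ that it violates.

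\probox{\Hamming\\
\textbf{Input:} An agenda, a profile, a quota, and the manipulator's desired set $J$.\\
\textbf{Question:} Does some attainable outcome have smaller distance than the truthful one?}

We define five formula classes.
Each consists of all formulas that are equivalent, up to negation, to a constant, to a single variable, or to a formula of the following form in distinct variables:
\begin{gather*}
\B_\lor:\ x\lor y,\qquad\qquad \B_\land:\ x\land y,\qquad\qquad \B_\oplus:\ x\oplus y,\\
\U_\land:\ y_1\land\dots\land y_r\quad\text{or}\quad x\to(y_1\land\dots\land y_r)\qquad(r\ge1),\\
\U_\lor:\ y_1\lor\dots\lor y_r\quad\text{or}\quad (y_1\lor\dots\lor y_r)\to x\qquad(r\ge1).
\end{gather*}
Duality exchanges $\B_\lor$ with $\B_\land$ and $\U_\lor$ with $\U_\land$.

\begin{theorem}\label{thm:hd}
Let $\F$ be any formula class, and fix $n\ge2$ and $q\in[0,1)$.
\Hamming over $\F$ is solvable in polynomial time if
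\begin{enumerate}
\item $\F$ is contained in one of $\B_\lor$, $\B_\land$, $\B_\oplus$, or
\item $\tau=n$ and $\F\subseteq\U_\land$, or $\tau=1$ and $\F\subseteq\U_\lor$.
\end{enumerate}
Otherwise it is \NP-complete, even if the desired set is complete.
\end{theorem}

The algorithms remain polynomial when $n$ and $q$ are part of the input.

\subsection{Tractable Cases}

A function $g\colon\{0,1\}^m\to\mathbb Z$ is \emph{submodular} if $g(x\land x')+g(x\lor x')\le g(x)+g(x')$ for all $x,x'$.
It can then be minimized in polynomial time, given an evaluation oracle~\cite{Schr00}.
Submodularity is preserved by sums and by fixing variables.
Functions of one variable, $x\lor y$, $x\oplus y$, and $-y_1y_2\cdots y_r$ are submodular.
For positive clauses, the following lemma corresponds to Theorems~3 and~7 of~\cite{BL24}, which use densest subgraphs.

\begin{lemma}\label{lem:opt}
Let $J$ be a set of formulas that all lie in the same one of the five classes, let $b$ satisfy~$J$, and let $c$ be a partial assignment.
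For $\U_\land$ assume that $c$ assigns only zeros, and for $\U_\lor$ that it assigns only ones.
Then an extension of $c$ of minimum distance can be found in polynomial time.
\end{lemma}

\begin{proof}
Call a variable \emph{free} if $c$ does not assign it.
In each case we assign or complement some variables, using only $b$, so that the distance becomes submodular.
By duality, three cases suffice.

\emph{Class $\B_\oplus$.}
Use the variables $x'=x\oplus b(x)$.
A desired formula that depends on $x$ and $y$ is violated exactly if $x'\oplus y'=1$.
So the distance is submodular in the new variables.

\emph{Class $\B_\lor$.}
The only desired formulas that can depend on a variable $x$ with $b(x)=1$ have the form $x$ or $x\lor y$.
So we may set all free variables with $b(x)=1$ to $1$.
Each desired $x\lor y$ contains a variable with $b$-value $1$, and thus now depends on at most one free variable.
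Each desired $\neg(x\lor y)$ contributes $x\lor y$ to the distance.
All contributions are submodular.

\emph{Class $\U_\land$.}
Take any extension of $c$ and set all free variables with $b$-value $0$ to $0$.
By the assumption on $c$, all variables with $b$-value $0$ are now $0$.
A desired formula that depends on such a variable is one of the following:
\begin{itemize}
\item $\neg(y_1\land\dots\land y_r)$ with some $b(y_i)=0$;
\item $x\to(y_1\land\dots\land y_r)$ with $b(x)=0$;
\item $x\land\neg(y_1\land\dots\land y_r)$ with $b(x)=1$ and some $b(y_i)=0$.
\end{itemize}
The first two are now true.
The third now has the value of $x$, which has not changed.
So the distance has not increased, we may commit to these zeros, and the formulas above contribute functions of at most one variable.
Every other nonconstant desired formula is true on the all-one input.
It is therefore $y_1\land\dots\land y_r$ or $x\to(y_1\land\dots\land y_r)$, and it contributes the submodular function $1-y_1\cdots y_r$ or $x-xy_1\cdots y_r$.
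\end{proof}

\subsection{A Condition for Hardness}\label{sec:condition}

Assume $\tau\ge2$.
We call the kinds $(0,0)$, $(1,0)$, and $(1,1)$ \emph{admissible}, and also the kind $(0,1)$ if $\tau<n$.
For $\tau=n$ the kind $(1,1)$ cannot be created, but it can be simulated.

\begin{lemma}\label{lem:guard}
Suppose that $\F$ contains a nonconstant formula with at least two variables.
Then fixed variables of kind $(1,1)$ can be eliminated from an instance of \Hamming in polynomial time, preserving the answer and the completeness of the desired set.
\end{lemma}

\begin{proof}
Let $f$ be such a formula.
Let $S$ be an inclusion-minimal set of positions such that $f(1_S)\ne f(0)$, where $1_S$ is the indicator vector of $S$.
Let $\delta$ be the truthful distance.

Turn each variable $v$ of kind $(1,1)$ into a decision variable of type $1$, and add $\delta+1$ \emph{guards} for it.
A guard is an instance of $f$ with $v$ in one position of $S$, new decision variables of type $1$ in the other positions of $S$, and new variables of kind $(0,0)$ outside $S$.
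Every guard contains a new variable, so the guards are distinct.
Desire the sincere values of all guards and all new variables.

The new desired formulas all hold as long as $v$ and the new variables keep their sincere values.
If $v=0$, then every guard of $v$ has the value $f(0)$ by the minimality of $S$, and the distance exceeds $\delta$.
Hence a distance below $\delta$ is attainable in the new instance if and only if it is attainable in the old one.
\end{proof}

From now on we describe an attainable outcome by its \emph{flips}.
The flip of a decision variable is $1$ if its outcome differs from its type, and $0$ otherwise.
The truthful outcome is the zero vector.

A \emph{pattern} is a formula of $\F$ in which one or two positions are \emph{open} and carry a type, while every other position carries an admissible kind.
To \emph{use} a pattern, put distinct decision variables of the given types into the open positions, put new fixed variables of the given kinds into the others, and desire the sincere value of the result.
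The contribution of this formula to the distance is the \emph{loss} of the pattern.
It is a $0/1$-valued multilinear polynomial in the flips $y$ and $y'$ of the open positions.

\begin{definition}
A type $s$ is \emph{active} if some pattern with one open position, of type $s$, has loss $1-y$.
An unordered pair $st$ of types, possibly with $s=t$, is \emph{attracting} (\emph{repelling}) if some pattern with open positions of types $s$ and $t$ has a negative (positive) coefficient of $yy'$ in its loss.
\end{definition}

Such a coefficient has absolute value $1$ or $2$.
A pair can be both attracting and repelling.

\begin{lemma}\label{lem:realize}
Fix finitely many patterns with two open positions.
Let $Q$ be a multilinear polynomial of degree at most two with $Q(0)=0$ and with integer coefficients given in unary.
Suppose that each variable of $Q$ is assigned an active type, and that each nonzero quadratic coefficient of $Q$ equals that of one of the patterns with the corresponding types.
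Then one can construct in polynomial time an instance with admissible kinds and a complete desired set in which the flips $y$ change the distance by exactly $Q(y)$.
\end{lemma}

\begin{proof}
Create one decision variable for each variable of $Q$, and use one pattern for each quadratic monomial.
Desire the sincere values of all premises, including those created below.
The change in distance now has the same quadratic part as $Q$.

Consider a pattern with loss $1-y$.
It has a position that is not open, since otherwise its loss at $y=0$ would be $0$.
Replacing each kind $(e',e)$ in it by $(e,e)$ gives a pattern with loss $y$.
Using these two patterns repeatedly, we correct every linear coefficient.
All conclusions have different sets of variables, so they are distinct.
\end{proof}

\begin{lemma}\label{lem:triple}
Suppose that there are active types $s,t,u$, not necessarily distinct, such that $su$ and $ut$ are attracting and $st$ is repelling.
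Then \Hamming over $\F$ is \NP-hard, even for complete desired sets.
\end{lemma}

\begin{proof}
Choose patterns for $su$, $ut$, and $st$ with quadratic coefficients $-\alpha$, $-\beta$, and $\gamma$, where $\alpha,\beta,\gamma\in\{1,2\}$.
Let $(G=(V,E),k)$ be an instance of \textsc{Independent Set}, and orient the edges arbitrarily.
Take a variable $y_v$ of type $s$ for each $v\in V$, and a variable $z$ of type $u$.
For each $e\in E$ and $i\in\{1,2\}$, take a variable $p_{e,i}$ of type $u$ and a variable $r_{e,i}$ of type $t$.
Define
\[
Q=\alpha z\Bigl(k-1-\sum_{v\in V}y_v\Bigr)
+\sum_{e=(v,w)\in E}\ \sum_{i=1}^{2}\Bigl[\alpha\, y_v(1-p_{e,i})+\beta\, p_{e,i}(1-r_{e,i})+\gamma\, r_{e,i}\,y_w\Bigr].
\]
Each quadratic monomial occurs once and has the coefficient of its pattern.
By Lemmas~\ref{lem:realize} and~\ref{lem:guard}, it suffices to show that $Q$ takes a negative value if and only if $G$ has an independent set of size~$k$.

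Every bracket is nonnegative.
If $y_vy_w=0$, then the bracket vanishes for $p_{e,i}=r_{e,i}=y_v$.
If $y_v=y_w=1$, then it is at least $1$ for all values of $p_{e,i}$ and $r_{e,i}$.

$\Leftarrow$ Let $y$ indicate an independent set of size $k$, let $z=1$, and make all brackets vanish.
Then $Q=-\alpha<0$.

$\Rightarrow$ Suppose that $Q<0$.
Then $z=1$.
Let $S=\{v: y_v=1\}$, and let $e(S)$ be the number of edges inside $S$.
We have
\[
0>Q\ge\alpha(k-1-|S|)+2e(S)\ge\alpha\bigl(k-1-|S|+e(S)\bigr),
\]
so $|S|-e(S)\ge k$.
Deleting one endpoint of each edge inside $S$ leaves an independent set of size at least $k$.
\end{proof}

\subsection{Intractable Cases}

It remains to find types as in Lemma~\ref{lem:triple}.
The faces of $\F$ supply most of them.

\begin{table}[t]
\centering
\caption{What a face provides when $\tau\ge2$ (Lemma~\ref{lem:faces}).}\label{tab:faces}
\smallskip
\begin{tabular}{ccccc}
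\toprule
face & attracting pairs & repelling pairs & active types & also active if $\tau<n$\\ \midrule
$\lor$ & $00,\ 01$ & $11$ & $0$ & \\
$\land$ & $01,\ 11$ & $00$ & & $1$\\
$\to$ & $00,\ 01,\ 11$ & $01$ & $1$ & $0$\\
$\oplus$ & $00,\ 01,\ 11$ & & $0,\ 1$ & \\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:faces}
If a formula of $\F$ has a face of a given shape, then the entries in the corresponding row of Table~\ref{tab:faces} hold.
\end{lemma}

\begin{proof}
Let $h$ be the face.
Give each position that is assigned a constant $e$ the kind $(e,e)$, and give the two open positions the types $a=(a_1,a_2)$.
The loss is $1$ exactly if $h(a_1\oplus y,a_2\oplus y')\ne h(a)$.
For a $\oplus$-face it is $y+y'-2yy'$.
For the other faces it is $y+y'-yy'$ if $a$ is the odd point.
It is $y-yy'$ or $y'-yy'$ if $a$ differs from the odd point in one coordinate, and $yy'$ if it differs in both.
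This gives the attracting and repelling pairs.

Now leave only the first position open, with type $s$, and give the second one the kind $(1-e,e)$.
This kind is admissible if $e=0$ or $\tau<n$.
The loss is $1-y$ whenever $h(s,e)$ differs from both $h(s,1-e)$ and $h(1-s,e)$.
That is the case if $h$ is a $\oplus$-face or if $(s,e)$ is its odd point.
The odd point of a $\to$-face is $(1,0)$ or $(0,1)$, depending on which position we take as the first.
This gives the active types.
\end{proof}

\begin{lemma}\label{lem:imp}
If a list has $d_j\ne d_r$ for some $j<r$, then it has a $\to$-face.
Hence a function whose faces are all $\land$-faces is, up to negation, a conjunction of variables or a constant.
\end{lemma}

\begin{proof}
Set all variables except $x_j$ and $x_r$ to $1$.
The value is $d_r$ for $(x_j,x_r)=(1,0)$ and $d_j=d_{r+1}$ on the other three inputs, so this is a $\to$-face.
A function with only $\land$-faces is a list by Lemma~\ref{lem:list}, and so it has $d_1=\dots=d_r$.
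\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hd}]
All fixed variables have outcome $0$ if $\tau=n$, and outcome $1$ if $\tau=1$.
So the tractable cases follow from Lemma~\ref{lem:opt}.

Suppose that none of them applies.
By duality we may assume $\tau\ge2$.
Let $K$ be the set of shapes of the faces of formulas in $\F$.
Table~\ref{tab:faces} shows that Lemma~\ref{lem:triple} applies in the following situations.
\begin{itemize}
\item If $K$ contains $\land$ and one of $\lor,\oplus$, take $s=t=u=0$.
\item If $K$ contains $\lor$ and one of $\to,\oplus$, take $s=t=u=1$.
\item If $K$ contains $\to$, and moreover $\oplus\in K$ or $\tau<n$, take $s=u=0$ and $t=1$.
\end{itemize}
Four cases remain.

\emph{Case 1: $K\subseteq\{\oplus\}$.}
Every restriction of a formula to two variables is true on an even number of inputs.
So all second derivatives modulo $2$ vanish, and every formula is a parity.
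As $\F\not\subseteq\B_\oplus$, some formula depends on three variables.
Open two of them with type $0$, give the third one the kind $(1,0)$, and give all other positions the kind $(0,0)$.
The loss is $1-y-y'+2yy'$, so $00$ is repelling.
By Table~\ref{tab:faces}, $0$ is active and $00$ is attracting.
Take $s=t=u=0$.

\emph{Case 2: $K\subseteq\{\lor\}$.}
By the dual of Lemma~\ref{lem:imp}, every nonconstant formula is, up to negation, a disjunction of variables.
As $\F\not\subseteq\B_\lor$, some formula depends on three variables.
The same pattern as in Case~1 now has loss $(1-y)(1-y')$.
Again $s=t=u=0$ works.

\emph{Case 3: $K\subseteq\{\land\}$ and $\tau<n$.}
This is dual to Case~2, and the dual threshold $n+1-\tau$ is at least $2$.

\emph{Case 4: $K\subseteq\{\land,\to\}$ and $\tau=n$.}
By Lemma~\ref{lem:list}, every formula is computed by a list.
A list with $r\le 1$ or $d_2=\dots=d_r$ belongs to $\U_\land$.
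So some list has $d_j\ne d_r$ with $2\le j<r$.
By Lemma~\ref{lem:imp} and Table~\ref{tab:faces}, type $1$ is active.
Open $x_1$ and $x_j$ with type $1$, let $x_r$ be fixed with outcome $0$, and give all other positions the kind $(1,1)$.
The value of the formula in the outcome is
\[
d_1+(d_j-d_1)x_1+(d_r-d_j)x_1x_j,\qquad\text{where } x_1=1-y,\ x_j=1-y'.
\]
The coefficient of $yy'$ is nonzero.
The sincere value is $d_r$ if $x_r$ has kind $(0,0)$, and $d_{r+1}\ne d_r$ if $x_r$ has kind $(1,0)$.
The losses of these two patterns add up to $1$, so $11$ is both attracting and repelling.
Take $s=t=u=1$.
\end{proof}

\section{Bribery}\label{sec:bribery}

Finally, we consider an outside agent who may change the votes of several judges~\cite{BEER15}.

\probox{\Bribery (resp.\ \Microbribery)\\
\textbf{Input:} An agenda, a profile, a quota, a consistent desired set $J$, and a budget $k\ge1$.\\
\textbf{Question:} Can the distance of the outcome be decreased by changing the assignments of at most $k$ judges (resp.\ at most $k$ single votes on premises)?}

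We fix a quota $q\in(0,1)$.
For every $m\ge1$ there is then a number of judges $n=O(m)$ with
\begin{equation}\label{eq:margin}
\min\{\tau,\ n+1-\tau\}>m.
\end{equation}
In particular $2\le\tau<n$, so all four kinds are available.
A unanimous premise cannot be changed with a budget of at most $m$.

Our reductions start from an instance of \Hamming and keep its agenda and its desired set.
All judges vote $c(x)$ on each fixed variable $x$.
Unless stated otherwise, the votes on a decision variable $x$ are \emph{tight}: the first judge votes $b(x)$, and exactly $\tau-1$ others accept~$x$.
Then the outcome before bribery is the truthful outcome, and the first judge can flip any set of decision variables, at the cost of one vote for each.

\subsection{Fixed Budget}

With a fixed budget, \Microbribery can be solved by exhaustive search.
\Bribery behaves like \Hamming.

\begin{theorem}\label{thm:fixed}
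Let $\F$ be any formula class, and fix $q\in(0,1)$ and $k\ge1$.
\Bribery over $\F$ is solvable in polynomial time if $\F$ is contained in one of $\B_\lor$, $\B_\land$, $\B_\oplus$.
Otherwise it is \NP-complete, even for complete desired sets and a fixed number of judges.
\end{theorem}

\begin{proof}
The three classes are double Krom, so Lemma~\ref{lem:sat} finds an assignment $b$ that satisfies~$J$.
For each set of at most $k$ judges, the outcomes that they can produce are the extensions of a partial assignment.
Lemma~\ref{lem:opt} finds the best one.

For hardness, choose $n$ by \eqref{eq:margin} with $m=k$, and take the instances of Theorem~\ref{thm:hd} with tight votes, as in~\cite{BL24}.
The briber can produce exactly the outcomes that the manipulator could attain.
\end{proof}

\subsection{Unrestricted Budget}

\begin{theorem}\label{thm:budget}
Let $\F$ be any formula class, and fix $q\in(0,1)$.
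\Bribery and \Microbribery over $\F$ are solvable in polynomial time if every formula of $\F$ depends on at most one variable.
Otherwise both are \NP-complete, even for complete desired sets.
\end{theorem}

\begin{proof}
In the first case, each nonconstant desired formula is equivalent to a literal, and these literals are consistent.
So the distance can be decreased if and only if the budget suffices to make one violated literal true.
This is checked by counting votes.

Otherwise $\F$ has a face, since by Lemma~\ref{lem:imp} a function without faces depends on at most one variable.
By Table~\ref{tab:faces} there is an active type $s$ such that $ss$ is attracting, say with coefficient $-\alpha$.
We apply Lemma~\ref{lem:realize} to polynomials whose variables all have type $s$.

\emph{Microbribery.}
We use the counting argument of~\cite[Theorem~9]{BL24}.
Let $(G,\ell)$ be an instance of \textsc{Clique} with $\ell\ge2$ even; the parity can be adjusted by adding a universal vertex.
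Obtain $G'$ by adding a universal vertex $v_0$ to $G$, and let
\[
Q=\alpha\Bigl(\frac{\ell}{2}\sum_{v\in V(G')}y_v-\sum_{vw\in E(G')}y_vy_w-y_{v_0}\Bigr).
\]
Use the budget $k=\ell+1$, a number of judges as in \eqref{eq:margin} with $m=k$, and tight votes.
The briber can flip exactly the sets $T$ with $|T|\le\ell+1$.
For these, the integer $\frac{\ell}{2}|T|-e(T)$ is nonnegative, and it is zero only if $T$ is empty or a clique of size $\ell+1$.
Hence $Q<0$ if and only if $T$ is such a clique and contains $v_0$.
This is possible if and only if $G$ has a clique of size $\ell$.

\emph{Bribery.}
We adapt the lobbying reduction of Christian et al.~\cite{CFRS07}, whose result is also used in~\cite{BL24}.
Take a \textsc{Set Cover} instance with sets $S_1,\dots,S_m$ and budget $1\le k\le m$, and choose $n$ by~\eqref{eq:margin}.
A judge \emph{supports} a decision variable if she votes $1-s$ on it.
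The variable is flipped if and only if it has at least $\theta$ supporters, where $\theta=\tau$ for $s=0$ and $\theta=n+1-\tau$ for $s=1$.
By~\eqref{eq:margin}, $m<\theta\le n-m$.
Judges $1,\dots,m$ represent the sets, and the others are \emph{dummies}.
The set $W$ of decision variables is as follows.
\begin{itemize}
\item Each element $i$ has a variable.
It is supported by the judges $j\le m$ with $i\notin S_j$, and by enough dummies to have exactly $\theta-1$ supporters.
\item Each dummy has a variable.
It is supported by exactly $\theta-k$ dummies, including this one, and by nobody else.
\end{itemize}
The variable of a dummy can be flipped only by bribing exactly $k$ judges, none of whom is that dummy.
So all of $W$ can be flipped if and only if some $k$ of the sets form a cover.
Choose any $w_0\in W$ and let
\[
Q=\alpha\, y_{w_0}\Bigl(|W|-2-\sum_{w\in W\setminus\{w_0\}}y_w\Bigr).
\]
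Then $Q<0$ if and only if all of $W$ is flipped.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

We have determined the complexity of \Necessary, \Exact, and \Hamming for every formula class, quota, and number of judges.
Table~\ref{tab:summary} shows some cases.
In its first six rows, the class consists of the renamings of one listed formula.

\begin{table}[ht]
\centering
\caption{Consequences of Theorems~\ref{thm:main} and~\ref{thm:hd}.
For $0<q<1$, the middle result column also describes \Bribery with a fixed budget.
With an unrestricted budget, \Bribery and \Microbribery are \NP-complete in every row.}\label{tab:summary}
\smallskip
\begin{tabular}{lccc}
\toprule
conclusions & \textsc{Necessary}/\textsc{Exact} & \textsc{HD}, $1<\tau<n$ & \textsc{HD}, $\tau=n$\\ \midrule
$x\lor y$; \ $x\land y$; \ $x\oplus y$ & P & P & P\\
$x\to y$ & P & NP-c & P\\
$x\land y\land z$ & P & NP-c & P\\
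$x\lor y\lor z$; \ $x\oplus y\oplus z$ & P & NP-c & NP-c\\
two out of three & P & NP-c & NP-c\\
$\neg x\lor\neg y\lor z\lor w$ & NP-c & NP-c & NP-c\\ \midrule
Horn clauses & P & NP-c & NP-c\\
Horn formulas; Krom formulas & NP-c & NP-c & NP-c\\
\bottomrule
\end{tabular}
\end{table}

Easy satisfiability of the conclusions does not make manipulation easy.
The manipulator may desire their negations, and the other judges supply constants.
Once both effects are taken into account, Schaefer's four classes give the exact boundary for the necessary and exact variants.
For the Hamming distance few classes are tractable, and the boundary moves only at the two extreme thresholds.

Our bribery theorems do not cover the quota $q=0$.
Theorem~\ref{thm:budget} also uses an unbounded number of judges, so a classification of \Microbribery for a fixed number of judges remains open.
Another natural next step is a classification of control, where judges are added or removed.

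\end{document}
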